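\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\def\R{\mathbb R}
\def\H{\mathbb H}
\def\eps{\varepsilon}
\def\SO{\operatorname{SO}}
\def\supp{\operatorname{supp}}
\def\dist{\operatorname{dist}}
\def\depth{\operatorname{depth}}
\def\bms{m^{\operatorname{BMS}}}
\def\br{m^{\operatorname{BR}}}
\def\brs{m^{\operatorname{BR}_*}}
\def\D{\mathcal D}
\def\1{\mathbf 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[The optimal exponent for horospherical flows]{The optimal exponent in the equidistribution of horospherical flows in infinite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the optimal exponent in the effective equidistribution of horospherical orbits in $\SO(n,1)^\circ/\Gamma$, for $\Gamma$ Zariski dense, geometrically finite and of infinite covolume. It is the least of three numbers: the mixing rate of the frame flow, the exponent of decay of the Patterson-Sullivan measure near hyperplanes, and $\delta-k/2$, where $\delta$ is the critical exponent and $k$ is the largest rank of a cusp. No Diophantine condition is imposed. For Kleinian sphere packings the exponent is read off from the Laplace spectrum, and for the Apollonian group it is $\delta-1$. The proof also shows that the Bowen-Margulis-Sullivan and Haar measures mix at exactly the same rate.
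\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $G=\SO(n,1)^\circ$, $n\ge2$, act on the hyperbolic space $\H^n$, and let $\Gamma<G$ be a Zariski dense, geometrically finite discrete subgroup of infinite covolume. Put $d=n-1$ and $X=G/\Gamma$. Let $\Lambda$ be the limit set of $\Gamma$ and $\delta$ its critical exponent. We write $\{a_s\}$ for the frame flow and $U=\{u_t:t\in\R^d\}$ for its expanding horospherical subgroup. The aim of this paper is to find the best exponent in the equidistribution of $U$-orbits in $X$.

For lattices in $\operatorname{SL}_2(\R)$, non-closed horocycles equidistribute by a theorem of Dani and Smillie \cite{DS}. The rate is well understood through the work of Burger \cite{Bu}, Flaminio and Forni \cite{FF}, and Str\"ombergsson \cite{St}. The exponent is dictated by the spectrum, and Str\"ombergsson showed that the cusps enter through the quantity
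\begin{equation}\label{eq:r}
r(x,T)=Te^{-h(a_{-\log T}x)}.
\end{equation}
Here $T$ is the size of the orbit piece, and $h(y)$ is the distance from the base point of the frame $y$ to a fixed point of the manifold.

In infinite volume, the limit is the Burger-Roblin (BR) measure $\br$ \cite{Bu,Ro,Wi}, and averages are normalized by the Patterson-Sullivan (PS) measure $\mu_x$ of the orbit $Ux$. Averages against $\mu_x$ itself converge to the Bowen-Margulis-Sullivan (BMS) probability measure $\bms$. Qualitative theorems are due to Maucourant and Schapira \cite{MS} and to Mohammadi and Oh \cite{MO16}. For $n=2$ and $\delta>1/2$, Edwards \cite{Ed1} obtained an error term with spectral exponents.

For general $n$, Tamam and Warren \cite[Theorems 1.3 and 1.4]{TW} proved that both kinds of averages over $B(T)=[-T,T]^d$ converge with error $O(T^{-\kappa})$. They assume that the frame flow mixes exponentially, which is now known \cite{SW,LPS}. They also assume that $x$ is Diophantine, meaning that $h(a_{-s}x)\le(1-\eps)s$ for some $\eps>0$ and all large $s$. Their $\kappa$ is not specified. It is a fraction of the mixing rate, because the proof goes through several approximations, each of which costs part of the exponent.

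We show that the true exponent is determined by three numbers. Below, $\|\cdot\|_\ell$ is the $C^\ell$ norm. On a compact set it is dominated by a Sobolev norm of higher order, so either may be used. The measures and the endpoints $x^\pm$ are defined in \S\ref{sec:notation}.

\begin{definition}
A number $\kappa>0$ is a \textbf{mixing exponent} if there is $\ell$ such that for every compact $\Omega\subset X$, all $\varphi,\psi\in C_c^\infty(\Omega)$ and all $s\ge0$,
\[
\Big|\int\psi(a_sy)\varphi(y)\,d\bms(y)-\bms(\psi)\bms(\varphi)\Big|\ll_\Omega\|\psi\|_\ell\|\varphi\|_\ell\,e^{-\kappa s}.
\]
Let $\eta$ be the supremum of the mixing exponents.
\end{definition}

\begin{definition}
Let $\alpha$ be the supremum of the numbers $\beta$ such that for every compact $\Omega\subset X$,
\[
\mu_y\{t\in B(1):\dist(t,S)\le\eps\}\ll_\Omega\eps^\beta
\]
for all $y\in\Omega$ with $y^-\in\Lambda$, all affine hyperplanes $S\subset\R^d$, and all $0<\eps\le1$.
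\end{definition}

Let $k_\Gamma$ be the largest rank of a cusp, with $k_\Gamma=0$ if there is no cusp. Set
\[
\theta=\delta-\tfrac12k_\Gamma,\qquad \kappa_\Gamma=\min\{\eta,\alpha,\theta\}.
\]
All three numbers are positive (see \S\ref{sec:known}). For $x\in X$, $\psi\in C_c(X)$ and a bounded Borel set $R\subset\R^d$, the two errors we study are
\begin{align*}
\Delta^{\rm PS}_{x,\psi}(R)&=\int_R\psi(u_tx)\,d\mu_x(t)-\mu_x(R)\,\bms(\psi),\\
\Delta^{\rm Leb}_{x,\psi}(R)&=\int_R\psi(u_tx)\,dt-\mu_x(R)\,\br(\psi).
\end{align*}
The symbol $\Delta_{x,\psi}$ stands for either of them. A \emph{box} is a product of $d$ intervals.

\begin{theorem}\label{thm:main}
Let $0<\kappa<\kappa_\Gamma$, or more generally let $\kappa<\min\{\alpha,\theta\}$ be a mixing exponent. There is $\ell=\ell(\Gamma,\kappa)$, and for every compact $\Omega\subset X$ there is $c=c(\Gamma,\kappa,\Omega)$, with the following property. If $\psi\in C_c^\infty(\Omega)$, $x^-\in\Lambda$, $T\ge1$ and $\mu_x(B(T/2))>0$, then every box $R\subseteq B(T)$ satisfies
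\begin{equation}\label{eq:main}
\frac{|\Delta_{x,\psi}(R)|}{\mu_x(B(T))}\le c\,\|\psi\|_\ell\; r(x,T)^{-\kappa}.
\end{equation}
\end{theorem}

The function $r(x,T)$ is nondecreasing in $T$, and it tends to infinity whenever $x^-$ is a radial limit point. So the theorem gives a rate at every such point. For Diophantine $x$ we have $r(x,T)\gg T^\eps$, and the choice $R=B(T)$ gives the theorems of \cite{TW} with any exponent below $\eps\kappa_\Gamma$. For almost every $x$, the logarithm law \cite{SV} gives $r(x,T)=T^{1-o(1)}$.

The exponent $\kappa_\Gamma$ cannot be increased. We say that \eqref{eq:main} \emph{holds at $x$} if it holds for that $x$ with some $\ell$, and with $c$ allowed to depend on $x$ as well as $\Omega$.

\begin{theorem}\label{thm:optimal}
Let $\kappa>\kappa_\Gamma$. The following statements are true for each of the two errors.
\begin{enumerate}
\item The estimate fails already for cubes, away from the cusps. For every $\ell$ there is a compact $\Omega$ such that $T^{\kappa-\delta}|\Delta_{x,\psi}(B(T))|/\|\psi\|_\ell$ is unbounded over $\psi\in C_c^\infty(\Omega)$, $T\ge1$, and $x$ with $x^-\in\Lambda$ and $a_{-\log T}x\in\Omega$.
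\item The points at which \eqref{eq:main} holds form a meagre subset of $\supp\bms$.
\item If $\eta<\min\{\kappa,1\}$, then \eqref{eq:main} fails at every $x$ for which $\{a_{-s}x:s\ge0\}$ is bounded.
\end{enumerate}
\end{theorem}

For large $\delta$ the exponent can be computed. If $\delta>d/2$, then $\delta(d-\delta)$ is a simple isolated eigenvalue at the bottom of the Laplace spectrum of $\H^n/\Gamma$ \cite{LP,Su}. Write the bottom of the remaining spectrum as $s_1(d-s_1)$, with $d/2\le s_1<\delta$.

\begin{theorem}\label{thm:explicit}
Suppose that $\delta>\max\{d/2,d-1\}$. Then
\[
\kappa_\Gamma\ge\delta-\max\{s_1,d-1\},
\]
with equality in each of the following cases:
\begin{enumerate}
\item[(i)] $s_1>\max\{d/2,d-1\}$;
\item[(ii)] $d\le2$ and $\Gamma$ has a cusp of rank $d$;
\item[(iii)] $d\ge2$ and $\Lambda$ contains a round $(d-1)$-sphere.
\end{enumerate}
In case {\rm(iii)}, let $\psi\in C_c(X)$ have $\br(\psi)\neq0$. Then for $x$ in a residual subset of $\supp\bms$ there are $T_j\to\infty$ with $r(x,T_j)\asymp T_j$ and
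\begin{equation}\label{eq:omega}
\Big|\frac1{\mu_x(B(T_j))}\int_{B(T_j)}\psi(u_tx)\,dt-\br(\psi)\Big|\gg T_j^{-(\delta-d+1)}.
\end{equation}
\end{theorem}

For $n=2$ and Lebesgue averages, the exponent $\delta-s_1$ is that of Edwards \cite{Ed1}. For $n=3$ and $\delta>1$, Theorem \ref{thm:explicit} gives the same exponent $\delta-s_1$. Case (iii) contains all Kleinian sphere packings, and there the condition on $\delta$ is automatic (Lemma \ref{lem:sphere}).

\begin{corollary}\label{cor:apollonian}
For the group of orientation preserving symmetries of an Apollonian circle packing, $\kappa_\Gamma=\delta-1=0.3056\ldots$
\end{corollary}

The first step towards these results is to pass between four forms of mixing with no loss in the exponent.

\begin{theorem}\label{thm:translates}
For $\kappa>0$ the following are equivalent, and they are false if $\kappa>1$:
\begin{align*}
&{\rm(a)}\ \ \kappa\text{ is a mixing exponent};\\
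&{\rm(b)}\ \ \Big|e^{(d-\delta)s}\int_X\psi(a_sy)\varphi(y)\,dy-\br(\psi)\brs(\varphi)\Big|\ll\|\psi\|_\ell\|\varphi\|_\ell\, e^{-\kappa s};\\
&{\rm(c)}\ \ \Big|e^{(d-\delta)s}\int f(t)\psi(a_su_ty)\,dt-\mu_y(f)\br(\psi)\Big|\ll\|\psi\|_\ell\|f\|_\ell\, e^{-\kappa s};\\
&{\rm(d)}\ \ \Big|\int f(t)\psi(a_su_ty)\,d\mu_y(t)-\mu_y(f)\bms(\psi)\Big|\ll\|\psi\|_\ell\|f\|_\ell\, e^{-\kappa s}.
\end{align*}
Each of {\rm(b)--(d)} asserts that there is $\ell$ such that, for every compact $\Omega$ and every $b>0$, the bound is uniform in $s\ge0$, $\varphi,\psi\in C_c^\infty(\Omega)$, $f\in C_c^\infty(B(b))$, and $y\in\Omega$ with $y^-\in\Lambda$.
\end{theorem}

The passage between the BMS and Haar measures is Roblin's transverse intersection argument \cite{Ro}, made effective in \cite{MO15}. We replace its bump functions by kernels that reproduce polynomials, a standard device in approximation theory, and this removes the loss. For (b)$\Rightarrow$(c) we adapt an argument that Edwards \cite{Ed2} recently gave for lattices. To reach boxes, we use a Whitney decomposition which is stopped both by the boundary of the box and by the cusps.

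We do not compute $\eta$ or $\alpha$ for general $\Gamma$, and we do not decide what happens at $\kappa=\min\{\alpha,\theta\}$. The cubes in Theorem \ref{thm:optimal}(1) need not be centered on the limit set. For centered cubes at a fixed point, the only lower bound we prove is \eqref{eq:omega}.

In \S\ref{sec:known} we state the results on mixing that we use, and \S\ref{sec:notation} fixes notation. In \S\ref{sec:nondiv} we prove a nondivergence estimate with exponent $\theta$, and in \S\ref{sec:friendly} we use it to bound the PS measure near the boundary of a box. Theorems \ref{thm:translates}, \ref{thm:main}, \ref{thm:optimal} and \ref{thm:explicit} are proved, in this order, in \S\S\ref{sec:translates}--\ref{sec:explicit}.

\section{Known Mixing and Decay Results}\label{sec:known}

Sarkar and Winter \cite{SW} (without cusps) and Li, Pan and Sarkar \cite[Theorem 1.1]{LPS} (with cusps) proved that the frame flow is exponentially mixing for $\bms$ and H\"older test functions when $\Gamma$ is torsion-free. Passing to a torsion-free subgroup of finite index, we get $\eta>0$ in general.

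Das, Fishman, Simmons and Urba\'nski \cite[Lemma 3.8]{DFSU} proved that, in the ball model, the PS measure of the $\eps$-neighborhood of any affine hyperplane is $O(\eps^\beta)$ for some $\beta>0$. By stereographic projection, $\alpha>0$; see also \cite[\S5]{TW}. Finally, $\theta>0$ because every cusp has rank less than $2\delta$.

When $\delta>d/2$ there is an explicit rate for the Haar measure. The non-tempered irreducible unitary representations of $G$ have a parameter in $(d/2,d]$. For the non-spherical ones this parameter is at most $d-1$ (see \cite[\S1]{KKS}). Let $s^\sharp$ be the least $s\ge d/2$ such that $L^2(X)$ weakly contains none of these representations with parameter in $(s,\delta)$. Then
\begin{equation}\label{eq:sharp}
s^\sharp\le\max\{s_1,d-1\}.
\end{equation}
The next theorem extends work of Mohammadi and Oh \cite{MO15} and of Edwards and Oh \cite{EO}.

\begin{theorem}[Kelmer, Khalil and Sarkar {\cite[Theorems 1.3 and 1.6]{KKS}}]\label{thm:KKS}
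If $\delta>d/2$, then $s^\sharp<\delta$, and statement {\rm(b)} of Theorem \ref{thm:translates} holds for all $\kappa<\kappa_0:=\min\{\delta-s^\sharp,1\}$.
\end{theorem}

For the BMS measure, the rate deduced in \cite{KKS} is $\kappa_0/(2(d+3+\kappa_0))$. For compactly supported test functions, Theorem \ref{thm:translates} improves this to
\begin{equation}\label{eq:etalower}
\eta\ge\kappa_0.
\end{equation}

\section{Notation and Preliminaries}\label{sec:notation}

Write $\H^n=K\backslash G$. Let $A=\{a_s\}$, let $M\cong\SO(d)$ be the centralizer of $A$ in $K$, and let $\tilde U=\{v_t\}$ be the contracting horospherical subgroup. Thus
\[
a_su_ta_{-s}=u_{e^st},\qquad a_sv_ta_{-s}=v_{e^{-s}t},\qquad mu_tm^{-1}=u_{mt}\quad(m\in M).
\]
For $g\in G$, let $g^\pm\in\partial\H^n$ be the endpoints of the geodesic $s\mapsto Ka_sg$. We scale the parametrization of $U$ so that
\[
(t,\rho)\mapsto Ka_{-\log\rho}u_tg
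\]
is an isometry from the upper half-space $\R^d\times(0,\infty)$ onto $\H^n$. In these coordinates $t\in\R^d$ is the boundary point $(u_tg)^+$, and $\infty$ is $g^-$. For $x=g\Gamma$, the conditions $x^\pm\in\Lambda$ do not depend on the lift $g$.

On $\R^d$, $|\cdot|$ is the Euclidean norm, $\|\cdot\|$ is the max norm, and $\dist$ refers to the latter. Put $B(t,\rho)=t+B(\rho)$ and $E^\rho=\bigcup_{t\in E}B(t,\rho)$. Implied constants may depend on $\Gamma$, on the exponents, and on the compact sets in play. Since $\Gamma$ has infinite covolume, $\Lambda$ is nowhere dense and $\delta<d$ \cite{Su}.

\subsection{Patterson-Sullivan Measures}
Fix $o\in\H^n$, let $\nu_o$ be the PS density at $o$, and let $\mathrm b$ be the Busemann function. For $y=g\Gamma$ define a measure on $\R^d$ by
\[
d\mu_y(t)=e^{\delta\,\mathrm b_{(u_tg)^+}(o,Ku_tg)}\,d\nu_o((u_tg)^+).
\]
It does not depend on the lift. Its support is $L_y=\{t:(u_tg)^+\in\Lambda\}$, and
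\begin{equation}\label{eq:equiv}
\mu_{u_ty}(E)=\mu_y(t+E),\quad \mu_{a_sy}(e^sE)=e^{\delta s}\mu_y(E),\quad \mu_{my}(mE)=\mu_y(E).
\end{equation}
There are analogous measures along $\tilde U$. If $y^-\in\Lambda$, hyperplanes are $\mu_y$-null, since $\alpha>0$. We record three elementary facts.

First, let $F(y,t)$ be smooth and vanish for $t$ outside a bounded set. Then $y\mapsto\int F(y,t)\,d\mu_y(t)$ is smooth, and its $C^\ell$ norm on a compact set is controlled by that of $F$. Indeed, it is the $\nu_o$-integral of a smooth function of $(g,\xi)\in G\times\partial\H^n$ that vanishes near $\xi=g^-$.

Second, for each compact $\Omega$ there is therefore $C_\Omega\ge1$ such that $\mu_y(B(C_\Omega))\asymp1$ for $y\in\Omega$. Since the cubes $B(t,C_\Omega)$, with one $t$ in each unit grid cube, have bounded overlap, every $x\in X$ and $E\subset\R^d$ satisfy
\begin{equation}\label{eq:count}
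\#\{\text{unit grid cubes containing some }t\in E\text{ with }u_tx\in\Omega\}\ll\mu_x(E^{C_\Omega}).
\end{equation}

Third, no nonzero polynomial vanishes on a nonempty relatively open subset of $L_y$. Indeed, $\Lambda$ is Zariski dense in the sphere, and it is covered by finitely many $\Gamma$-translates of any nonempty relatively open subset.

\subsection{Thick-thin Decomposition and the Shadow Lemma}
There is a $\Gamma$-invariant family of disjoint open horoballs, based at the parabolic points and missing $o$, whose complement in the convex hull of $\Lambda$ is compact modulo $\Gamma$ \cite{Bo}. The depth of $z\in\H^n$ is its distance to the complement of these horoballs. Let $h(z)$ be the distance from $z$ to the orbit of $o$; this also defines the function $h$ on $X$ used in \eqref{eq:r}. Then $h\ge\depth$ everywhere, and $h=\depth+O(1)$ on the convex hull.

Fix $x$ with $x^-\in\Lambda$ and use the coordinates given by a lift of $x$. Write $L=L_x$, $\mu=\mu_x$ and $r(t,\rho)=\rho e^{-h(t,\rho)}$. In a horoball of Euclidean diameter $D$ based at $p\in\R^d$,
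\begin{equation}\label{eq:depth}
\depth(t,\rho)=\log\frac{D\rho}{\rho^2+|t-p|^2}.
\end{equation}
In a horoball $\{\rho>D\}$, the depth is $\log(\rho/D)$. We use the shadow lemma of Sullivan and Stratmann--Velani \cite[Theorem 2]{SV}, in the form given in \cite{Sc,MS} and \cite[\S3.2]{TW}: for $t\in L$ and $\rho>0$,
\begin{equation}\label{eq:shadow}
\mu(B(t,\rho))\asymp\rho^\delta e^{(k-\delta)\depth(t,\rho)},
\end{equation}
where $k$ is the rank of the horoball containing $(t,\rho)$, if there is one. The constants depend only on $\Gamma$. In particular $\mu$ is doubling at points of $L$, and for a horoball as in \eqref{eq:depth},
\begin{equation}\label{eq:parabolic}
\mu(B(p,\rho))\asymp\rho^{2\delta-k}D^{k-\delta}\qquad(0<\rho<D).
\end{equation}

For $t\in L$, we call $(t,\rho)$ \emph{thick} if it lies in no horoball. In that case $a_{-\log\rho}u_tx$ lies in a fixed compact set, $r(t,\rho)\asymp\rho$, and $\mu(B(t,\rho))\asymp\rho^\delta$. We call $t\in L$ \emph{thin on} $[\lambda,\rho]$ if no point of $\{t\}\times[\lambda,\rho]$ is thick. This segment then lies in a single horoball.

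\subsection{Bowen-Margulis-Sullivan and Burger-Roblin Measures}
In Hopf coordinates, give each of the two endpoints either the PS density or the Lebesgue density, and lift the resulting measure $M$-invariantly to $X$. The choices (PS, PS), (Leb, PS), (PS, Leb) and (Leb, Leb) for $(y^+,y^-)$ give $\bms$, $\br$, $\brs$ and the Haar measure $dy$. We normalize the densities so that $\bms(X)=1$ and the Lebesgue density induces $dt$ on horospheres. The measure $\br$ is $U$-invariant, $\bms$ is $MA$-invariant, and
\begin{equation}\label{eq:scale}
\int F(a_sy)\,d\brs(y)=e^{(d-\delta)s}\brs(F).
\end{equation}

Let $(m,m')$ be $(\br,\bms)$ or $(dy,\brs)$. Locally, $m$ and $m'$ have the same measure transverse to $U$, and their measures along $U$ are $dt$ and $\mu_y$ respectively (see \cite[\S3.3]{TW}). Fubini's theorem on each leaf gives
\begin{equation}\label{eq:fubini}
\iint\Phi(y,t)\,d\mu_y(t)\,dm(y)=\iint\Phi(u_{-t}y,t)\,dt\,dm'(y)
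\end{equation}
for $\Phi\in C_c(X\times\R^d)$. The same identity holds along $\tilde U$ for the pair $(\brs,\bms)$.

\section{Quantitative Nondivergence}\label{sec:nondiv}

Throughout this section $x^-\in\Lambda$, and the constants depend only on $\Gamma$. The following is a version of Schapira's nondivergence estimate \cite{Sc} that keeps track of $r$.

\begin{lemma}\label{lem:cusp}
Let $t_0\in L$ and $0<\lambda\le\rho$. Let $W$ be the set of $t\in L\cap B(t_0,\rho)$ that are thin on $[\lambda,\rho]$. Then
\[
\mu(W^\lambda)\ll\Big(\frac{\lambda}{r(t_0,\rho)}\Big)^\theta\mu(B(t_0,\rho)).
\]
\end{lemma}

\begin{proof}
Put $r=r(t_0,\rho)$. By doubling we may assume $\lambda\le cr$, for a small constant $c$. The set $B(t_0,\rho)\times\{\rho\}$ has bounded hyperbolic diameter, so it meets $O(1)$ of the disjoint horoballs. It is therefore enough to treat those $t\in W$ whose segment lies in one given horoball. For these, $r\asymp\rho e^{-\depth(t,\rho)}$.

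If the horoball is based at $\infty$, with boundary at height $D$, then $r\asymp D<\lambda$. This is impossible for small $c$. So it has a base point $p\in L$ and a diameter $D>\rho$. Since it contains $(t,\lambda)$, we have $|t-p|^2<D\lambda$. By \eqref{eq:depth},
\[
r\asymp\frac{\rho^2+|t-p|^2}{D}\le\frac{\rho^2}{D}+\lambda .
\]
For small $c$ it follows that $r\ll\rho^2/D$ and $2\sqrt{D\lambda}\le\rho$. The part of $W^\lambda$ under consideration lies in $B(p,2\sqrt{D\lambda})$. By \eqref{eq:parabolic} and doubling, its measure is
\[
\ll\Big(\frac{D\lambda}{\rho^2}\Big)^{\delta-k/2}\mu(B(p,\rho))\ll\Big(\frac\lambda r\Big)^\theta\mu(B(t_0,\rho)).\qedhere
\]
\end{proof}

For $t\in L$, let $\sigma_\lambda(t)\in[\lambda,\infty]$ be the least $\rho\ge\lambda$ for which $(t,\rho)$ is thick.

\begin{corollary}\label{cor:exit}
Let $\rho\ge\lambda$, and let $E\subset L$ be a bounded Borel set on which $\rho<\sigma_\lambda\le2\rho$. If a maximal $\rho$-separated subset of $E$ has $N$ points, then
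\[
\mu(E)\ll(\lambda/\rho)^\theta N\rho^\delta\ll(\lambda/\rho)^\theta\mu(E^\rho).
\]
\end{corollary}

\begin{proof}
Let $t_1,\dots,t_N$ be these points. The cubes $B(t_i,\rho)$ cover $E$ and have bounded overlap. Each $(t_i,\rho)$ is within bounded distance of a thick point, so $r(t_i,\rho)\asymp\rho$ and $\mu(B(t_i,\rho))\asymp\rho^\delta$. Every point of $E$ is thin on $[\lambda,\rho]$. Now apply Lemma \ref{lem:cusp} to each cube.
\end{proof}

\section{Friendliness Properties near the Boundary of a Box}\label{sec:friendly}

Fix $0<\beta<\min\{\alpha,\theta\}$ and $C_*\ge1$; constants may depend on both. Let $x^-\in\Lambda$, and suppose that $L$ meets $B(T/2)$. Put $r=r(x,T)\le T$ and $V=L\cap B(C_*T)$. By doubling, $\mu(V^T)\ll\mu(B(T))$. Cover $V$ by $O(1)$ cubes $B(t_0,T)$ with $t_0\in V$. For these $r(t_0,T)\asymp r$, so Lemma \ref{lem:cusp} gives
\begin{equation}\label{eq:thin}
\mu\big(\{t\in V:t\text{ is thin on }[\lambda,T]\}^\lambda\big)\ll(\lambda/r)^\theta\mu(B(T))\qquad(0<\lambda\le T).
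\end{equation}

\begin{lemma}\label{lem:tube}
For every hyperplane $S$ and every $\eps>0$,
\[
\mu\{t\in V:\dist(t,S)\le\eps\}\ll(\eps/r)^\beta\mu(B(T)).
\]
\end{lemma}

\begin{proof}
We may assume $\eps\le r$. Let $\tau(t)$ be the largest $\rho\le T$ for which $(t,\rho)$ is thick, or $0$ if there is none. The points with $\tau(t)<\eps$ are dealt with by \eqref{eq:thin}.

For $\rho=2^j\eps\le T$ with $j\ge0$, let $W=\{t\in V:\rho\le\tau(t)<2\rho\}$, and let $\{t_i\}$ be a maximal $\rho$-separated subset of $W$. The points $a_{-\log\rho}u_{t_i}x$ lie in a fixed compact set. By the definition of $\alpha$ and \eqref{eq:equiv}, the part of $B(t_i,\rho)$ within $\eps$ of $S$ has measure $\ll(\eps/\rho)^\beta\mu(B(t_i,\rho))$. Moreover,
\[
\sum_i\mu(B(t_i,\rho))\ll\mu(W^\rho)\ll\min\{1,(\rho/r)^\theta\}\,\mu(B(T)).
\]
Here we used \eqref{eq:thin} with $\lambda=2\rho$ if $2\rho\le T$; otherwise the bound is trivial. Since $\beta<\theta$, the sum of $(\eps/\rho)^\beta\min\{1,(\rho/r)^\theta\}$ over $j$ is $\ll(\eps/r)^\beta$.
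\end{proof}

Let $R\subseteq B(T)$ be a box. For $t\in V$, let $\varrho(t)$ be the largest $\rho\le\dist(t,\partial R)$ for which $(t,\rho)$ is thick, or $0$ if there is none. This is the largest scale at which mixing can be applied near $t$.

\begin{proposition}\label{prop:boundary}
For all $\lambda>0$,
\[
\mu\{t\in V:\varrho(t)<\lambda\}\ll\min\{1,(\lambda/r)^\beta\}\,\mu(B(T)).
\]
\end{proposition}

\begin{proof}
We may assume $\lambda\le r$. If $\varrho(t)<\lambda$, then $\dist(t,\partial R)<\sigma_\lambda(t)$. The points with $\sigma_\lambda(t)>T$ are dealt with by \eqref{eq:thin}. Those with $\sigma_\lambda(t)=\lambda$ are dealt with by Lemma \ref{lem:tube}, applied to the $2d$ faces of $R$.

Each remaining point satisfies $\rho<\sigma_\lambda(t)\le2\rho$ for some $\rho=2^j\lambda\le T$ with $j\ge0$. For a given $j$, let $E$ be the set of these points. Then $E^\rho$ lies in $B((C_*+1)T)$ and within $3\rho$ of $\partial R$. Corollary \ref{cor:exit} and Lemma \ref{lem:tube} give
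\[
\mu(E)\ll(\lambda/\rho)^\theta(\rho/r)^\beta\mu(B(T))=2^{-j(\theta-\beta)}(\lambda/r)^\beta\mu(B(T)).
\]
Now sum over $j$.
\end{proof}

\section{Proof of Theorem \ref{thm:translates}}\label{sec:translates}

Fix an integer $N\ge d+\kappa$. In each step below, the change in $\ell$ depends only on $n$, $N$ and $\ell$, and not on the compact sets.

\smallskip\noindent\textbf{Step 1: (c) implies (d).}
Choose $\chi\in C_c^\infty(B(1))$ with $\int\chi(t)P(t)\,dt=P(0)$ for all polynomials $P$ of degree less than $N$. Put
\[
I\psi(y)=\int\chi(t)\psi(u_ty)\,d\mu_y(t).
\]
This function is smooth, it is supported in a compact set depending only on $\Omega$, and $\|I\psi\|_\ell\ll\|\psi\|_\ell$. By \eqref{eq:fubini}, $\br(I\psi)=\bms(\psi)$. Let $x=a_sy$ and $F(t)=f(e^{-s}t)$. Then
\[
\int F(t)\,I\psi(u_tx)\,dt=\int\Big(\int F(t-t')\chi(t')\,dt'\Big)\psi(u_tx)\,d\mu_x(t).
\]
By Taylor's theorem, the inner integral is $F(t)+O(e^{-Ns}\|f\|_N)$. It vanishes outside $B((b+1)e^s)$, a set of $\mu_x$-measure $O(e^{\delta s})$. Dividing by $e^{\delta s}$, we obtain
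\begin{multline*}
e^{(d-\delta)s}\int f(t)I\psi(a_su_ty)\,dt\\
=\int f(t)\psi(a_su_ty)\,d\mu_y(t)+O(e^{-Ns}\|f\|_N\|\psi\|_0).
\end{multline*}
So (c) for $I\psi$ gives (d) for $\psi$, with the same $y$ and $s$.

\smallskip\noindent\textbf{Step 2: (d) implies (a).}
Put $f_y(t)=\chi(t)\varphi(u_ty)$. By \eqref{eq:fubini},
\[
\int\psi(a_sy)\varphi(y)\,d\bms(y)=\iint f_y(t)\psi(a_su_ty)\,d\mu_y(t)\,d\br(y).
\]
Only points $y$ in a compact set with $y^-\in\Lambda$ contribute. Apply (d) to the inner integral, and use $\int\mu_y(f_y)\,d\br(y)=\bms(\varphi)$.

\smallskip\noindent\textbf{Step 3: (a) implies (b).}
Choose $\chi_0\ge0$ in $C_c^\infty(\R^d)$, positive on $B(C_\Omega+1)$. For $z$ in a neighborhood of $\Omega$, the form $\int\chi_0P_1P_2\,d\mu_z$ is positive definite on polynomials of degree less than $N$, and it depends smoothly on $z$. Inverting its Gram matrix gives a smooth function $q(z,t)$, equal to $\chi_0(t)$ times a polynomial in $t$, such that
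\[
\int q(z,t)P(t)\,d\mu_z(t)=P(0)\qquad(\deg P<N).
\]
Put
\[
J\psi(y)=\int\psi(u_{-t}y)\,q(u_{-t}y,t)\,dt.
\]
Again $J\psi$ is supported in a compact set depending only on $\Omega$, and $\|J\psi\|_\ell\ll\|\psi\|_\ell$. For smooth $F$ and either pair $(m,m')$, \eqref{eq:fubini} and Taylor's theorem give
\begin{equation}\label{eq:J}
\begin{aligned}
\int F\,J\psi\,dm'&=\int\psi(z)\int F(u_tz)q(z,t)\,d\mu_z(t)\,dm(z)\\
&=\int F\psi\,dm+O\big(\|\psi\|_0\sup|\nabla_U^NF|\big),
\end{aligned}
\end{equation}
where $\nabla_U^N$ denotes the derivatives of order $N$ along $U$. Define $\tilde J$ in the same way along $\tilde U$. Taking $F=1$ shows that $\bms(J\psi)=\br(\psi)$ and $\bms(\tilde J\varphi)=\brs(\varphi)$.

The derivatives of order $N$ of $J\psi\circ a_s$ along $\tilde U$ are $O(e^{-Ns}\|\psi\|_N)$. Those of $\varphi\circ a_{-s}$ along $U$ are $O(e^{-Ns}\|\varphi\|_N)$. Use \eqref{eq:J} along $\tilde U$, then \eqref{eq:scale}, and then \eqref{eq:J} along $U$. Up to errors $O(e^{(d-N)s}\|\psi\|_N\|\varphi\|_N)$, we get
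\begin{align*}
\int J\psi(a_sy)\,\tilde J\varphi(y)\,d\bms(y)&\approx\int J\psi(a_sy)\,\varphi(y)\,d\brs(y)\\
&=e^{(d-\delta)s}\int J\psi(y)\,\varphi(a_{-s}y)\,d\brs(y)\\
&\approx e^{(d-\delta)s}\int\psi(y)\,\varphi(a_{-s}y)\,dy.
\end{align*}
So (a) for $J\psi$ and $\tilde J\varphi$ gives (b).

\smallskip\noindent\textbf{Step 4: (b) implies $\kappa\le1$.}
Let $Y\in\operatorname{Lie}(U)$, and choose $\psi$ with $\br(\psi)\ne0$. We have $\br(Y\psi)=0$, and integration by parts gives
\[
\int(Y\psi)(a_sy)\varphi(y)\,dy=-e^{-s}\int\psi(a_sy)(Y\varphi)(y)\,dy.
\]
If $\kappa>1$, applying (b) to both sides shows that $\brs(Y\varphi)=0$ for all $Y$ and $\varphi$. Then $\brs$ is $U$-invariant. But its support is $\{y:y^+\in\Lambda\}$, which is not $U$-invariant because $\Lambda\ne\partial\H^n$.

\smallskip\noindent\textbf{Step 5: (b) implies (c).}
Here we follow the idea of \cite{Ed2}. Define smooth functions of $y\in X$ by
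\[
A_s(f,\psi)=e^{(d-\delta)s}\int f(t)\psi(a_su_ty)\,dt,\qquad A_\infty(f,\psi)=\mu_y(f)\br(\psi).
\]
Let $\varphi$ be supported in a fixed compact neighborhood $\Omega'$ of $\Omega$. Apply (b) to $\psi$ and $\int f(t)\varphi(u_{-t}y)\,dt$, and use \eqref{eq:fubini} for the main term. This gives
\begin{equation}\label{eq:weak}
\int\big(A_s(f,\psi)-A_\infty(f,\psi)\big)\varphi\,dy\ll e^{-\kappa s}\|f\|_0\|\psi\|_\ell\|\varphi\|_\ell.
\end{equation}

Take a basis $\{Y_i\}$ of $\operatorname{Lie}(G)$ on which $\operatorname{Ad}(a_s)$ acts by $e^s$, $1$ or $e^{-s}$, where $Y_1,\dots,Y_d$ generate the coordinate directions of $U$. The derivative of $y\mapsto\psi(a_su_ty)$ along $Y$ is $(\operatorname{Ad}(a_su_t)Y\psi)(a_su_ty)$, and $\operatorname{Ad}(u_t)Y=\sum P_i(t)Y_i$ with polynomials $P_i$. For $i\le d$ we have $e^s(Y_i\psi)(a_su_ty)=\partial_{t_i}[\psi(a_su_ty)]$, and we integrate these terms by parts in $t$. By induction, for every monomial $\mathcal Y$ of order $j$ in the basis,
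\[
\mathcal YA_s(f,\psi)=\sum_ie^{-n_is}A_s(f_i,\psi_i).
\]
The sum is finite and the $n_i$ are nonnegative integers. The functions $f_i,\psi_i$ do not depend on $s$, their supports lie in those of $f,\psi$, and they involve at most $j$ derivatives of $f,\psi$.

Apply \eqref{eq:weak} to each term. As $\kappa\le1$, we find that $\mathcal YA_s(f,\psi)$, tested against $\varphi$, differs from $\sum_{n_i=0}A_\infty(f_i,\psi_i)$ by
\[
O(e^{-\kappa s}\|f\|_j\|\psi\|_{\ell+j}\|\varphi\|_\ell).
\]
Letting $s\to\infty$ and comparing with \eqref{eq:weak} shows that this sum is $\mathcal YA_\infty(f,\psi)$. Hence all derivatives of $A_s-A_\infty$ of order at most $j$ are $O(e^{-\kappa s}\|f\|_j\|\psi\|_{\ell+j})$ in a negative Sobolev space on $\Omega'$ whose order does not depend on $j$. For $j$ large in terms of $\ell$ and $n$, the Sobolev embedding theorem gives the same bound for $\sup_\Omega|A_s-A_\infty|$. This is (c). \qed

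\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Choose $\beta$ with $\kappa<\beta<\min\{\alpha,\theta\}$. We use the notation of \S\ref{sec:friendly}, with $C_*$ large in terms of $\Omega$, and we regard $\Delta=\Delta_{x,\psi}$ as a signed measure on $\R^d$.

\smallskip\noindent\textbf{Step 1: The decomposition.}
For a half-open dyadic cube $Q$, write $t_Q$ for its center, $\rho_Q$ for its side, and $3Q$ for the concentric cube of side $3\rho_Q$. Call $Q$ \emph{admissible} if $\rho_Q\ge1$, $3Q\subseteq R$ and $h(t_Q,\rho_Q)\le h_0$. We claim that, for a suitable $h_0=h_0(\Gamma)$,
\begin{equation}\label{eq:claim}
\parbox{0.8\textwidth}{if $t\in R$, $t'\in V$ and $\varrho(t')\ge16\max\{1,\|t-t'\|\}$, then $t$ lies in an admissible cube of side greater than $\varrho(t')/16$.}
\end{equation}
Indeed, let $\varrho=\varrho(t')$, and let $Q\ni t$ be dyadic with $\varrho/16<\rho_Q\le\varrho/8$. Then $3Q\subseteq B(t',5\varrho/16)$. The latter cube contains $t$ and misses $\partial R$, so it lies in $R$. Also, $(t_Q,\rho_Q)$ is within bounded distance of the thick point $(t',\varrho)$. This proves the claim.

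Let $Q_1,Q_2,\dots$ be the maximal admissible cubes, listed by nonincreasing side $\rho_i$, with centers $t_i$. They are disjoint and finite in number. We use the partition of unity of Harvey and Polking \cite{HP}. Choose smooth functions $0\le\chi_i\le1$, equal to $1$ on $Q_i$ and supported in $B(t_i,\rho_i)$, with $|\nabla^j\chi_i|\ll_j\rho_i^{-j}$. Put
\[
\phi_i=\chi_i\prod_{i'<i}(1-\chi_{i'}).
\]
A point lies in the supports of $O(1)$ of the $\chi_{i'}$ of each size. So $\sum_{i'\le i}|\nabla^j\chi_{i'}|\ll_j\rho_i^{-j}$ for $j\ge1$, and the Leibniz rule gives $|\nabla^j\phi_i|\ll_j\rho_i^{-j}$. Moreover,
\[
0\le\1_R-\sum_i\phi_i\le\1_Z,\qquad Z=R\setminus\bigcup_iQ_i.
\]

\smallskip\noindent\textbf{Step 2: The admissible cubes.}
The points $y_i=a_{-\log\rho_i}u_{t_i}x$ lie in the compact set $\Omega_0=\{h\le h_0\}$. Apply Theorem \ref{thm:translates}(c) or (d) at $y_i$, with $s=\log\rho_i$ and $f(t)=\phi_i(t_i+\rho_it)$. By \eqref{eq:equiv},
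\[
|\Delta(\phi_i)|\ll\|\psi\|_\ell\,\rho_i^{\delta-\kappa}\ll\|\psi\|_\ell\,\rho_i^{-\kappa}\mu(B(t_i,C\rho_i)),\qquad C=C_{\Omega_0}.
\]
Every $t'\in L\cap B(t_i,C\rho_i)$ has $\varrho(t')<16C\rho_i$. Otherwise \eqref{eq:claim}, with $t=t_i$, would contradict the maximality of $Q_i$. The cubes $B(t_i,C\rho_i)$ of a given size have bounded overlap. So Proposition \ref{prop:boundary} gives
\[
\sum_i|\Delta(\phi_i)|\ll\|\psi\|_\ell\,\mu(B(T))\sum_{j\ge0}2^{-j\kappa}\min\{1,(2^j/r)^\beta\}\ll\|\psi\|_\ell\,\mu(B(T))\,r^{-\kappa}.
\]

\smallskip\noindent\textbf{Step 3: The remainder.}
By \eqref{eq:count}, the total variation of $\Delta$ on $Z$ is $\ll\|\psi\|_0\,\mu(Z^{C_\Omega})$. By \eqref{eq:claim}, every $t'\in L\cap Z^{C_\Omega}$ has $\varrho(t')<16C_\Omega$. Proposition \ref{prop:boundary} now gives
\[
\mu(Z^{C_\Omega})\ll\min\{1,r^{-\beta}\}\mu(B(T))\le r^{-\kappa}\mu(B(T)).
\]
Together with Step 2, this proves \eqref{eq:main}. \qed

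\section{Proof of Theorem \ref{thm:optimal}}\label{sec:optimal}

Fix one of the two errors. Part (1) is a consequence of the next proposition.

\begin{proposition}\label{prop:converse}
Suppose that there is $\ell$ such that for every compact $\Omega$,
\begin{equation}\label{eq:cubes}
|\Delta_{x,\psi}(B(T))|\ll_\Omega\|\psi\|_\ell\,T^{\delta-\kappa}
\end{equation}
whenever $\psi\in C_c^\infty(\Omega)$, $T\ge1$, $x^-\in\Lambda$ and $a_{-\log T}x\in\Omega$. Then $\kappa$ is a mixing exponent and $\kappa\le\min\{\alpha,\theta\}$.
\end{proposition}

\begin{proof}
For $y^-\in\Lambda$ and large $T$, put $x=a_{\log T}y$ and $\D(E)=T^{-\delta}\Delta_{x,\psi}(TE)$. By \eqref{eq:equiv} and the $M$-invariance of $\bms$ and $\br$, the hypothesis gives $|\D(Q)|\ll\|\psi\|_\ell T^{-\kappa}$ for cubes $Q$ of any orientation. This is uniform when $y$, the center of $Q$ and the logarithm of its side stay in compact sets.

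\smallskip\noindent\textbf{Step 1: Isolating a corner.}
Fix $y_0$ with $y_0^-\in\Lambda$. We claim that there are $m\in M$ and $b_0>0$ such that, for $y$ near $y_0$,
\begin{equation}\label{eq:corner}
|\D(mR)|\ll\|\psi\|_\ell\,T^{-\kappa}\qquad\text{for all boxes }R\subseteq B(b_0).
\end{equation}
For $e\in\{0,1\}^d\setminus\{0\}$, the map $(b,m)\mapsto bme$ from $(0,\infty)\times M$ to $\R^d$ is open. The set $L_{y_0}$ is closed and nowhere dense. So we can choose $b$ and $m$ such that none of the points $bme$ lies in $L_{y_0}$. After rotating the frame, assume that $m=1$.

For small $b_0$ and $y$ near $y_0$, the set $L_y$ misses the cubes $B(be,2b_0)$, $e\neq0$. If $\psi(u_tx)\ne0$, then $t$ is within $C_\Omega$ of $L_x$. Hence, for large $T$, the measure $\D$ vanishes on each $B(be,b_0)$ with $e\ne0$.

Let $R=\prod_i[c_i^0,c_i^1)$, and for $e\in\{0,1\}^d$ let $Q_e=\prod_i[c_i^{e_i},c_i^{e_i}+b)$. In one variable,
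\[
\1_{[c^0,c^0+b)}-\1_{[c^1,c^1+b)}=\1_{[c^0,c^1)}-\1_{[c^0+b,c^1+b)}.
\]
Taking the product over the coordinates gives
\[
\sum_e(-1)^{e_1+\dots+e_d}\1_{Q_e}=\sum_e(-1)^{e_1+\dots+e_d}\1_{R+be}.
\]
On the right, only $e=0$ contributes to $\D$. So $\D(R)$ is a signed sum of the values of $\D$ on $2^d$ cubes of side $b$, which proves \eqref{eq:corner}.

\smallskip\noindent\textbf{Step 2: $\kappa$ is a mixing exponent.}
For $f\in C_c^\infty(B(b_0))$ we have
\begin{equation}\label{eq:superpose}
\D(f)=\int_{B(b_0)}\partial_1\cdots\partial_df(c)\;\D\Big(\prod_i[c_i,b_0]\Big)\,dc.
\end{equation}
So \eqref{eq:corner} gives $|\D(f)|\ll\|f\|_d\|\psi\|_\ell T^{-\kappa}$ for $f$ supported near $0$ and $y$ near $y_0$. Compactness and a partition of unity in $t$ extend this to $y$ in any compact set and $f$ supported in any fixed cube. This is statement (c) or (d) of Theorem \ref{thm:translates}, with $s=\log T$. Hence $\kappa$ is a mixing exponent, and $\kappa\le1$.

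\smallskip\noindent\textbf{Step 3: $\kappa\le\theta$.}
Suppose that there are cusps. Take $y=y_0$ with $y^+$ parabolic of rank $k_\Gamma$. Fix $\psi\ge0$ with $\bms(\psi)>0$; then also $\br(\psi)>0$. Let $R=B(cT^{-1/2})$. If $c$ is small and $T$ is large, \eqref{eq:depth} shows that $u_{Tt}x$ is too deep in the cusp to lie in $\supp\psi$, for all $t\in mR$. By \eqref{eq:parabolic},
\[
|\D(mR)|\asymp\mu_y(mR)\asymp T^{-\theta}.
\]
So \eqref{eq:corner} forces $\kappa\le\theta$.

If there are no cusps, take $y=y_0\in\supp\bms$, and two such functions $\psi$ with disjoint supports. Let $R=B(c/T)$. If $c$ is small, then for each $T$ one of the two functions vanishes at $u_{Tt}x$ for all $t\in mR$. For that function $|\D(mR)|\asymp T^{-\delta}$, so $\kappa\le\delta=\theta$.

\smallskip\noindent\textbf{Step 4: A recursion for annuli.}
Fix $0<\beta<\kappa$, so that $\beta<\min\{1,\theta\}$. Let $y$ range over a compact set, with $y^-\in\Lambda$. Put
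\[
F(\eps)=\mu_y\{t:|\,\|t\|-1|\le\eps\},\qquad A_w=\{t:|\,\|t\|-T|\le w\},
\]
so that $\mu_x(A_w)=T^\delta F(w/T)$. We claim that there is $C\ge2$ such that for every $0<w<1/2$ and all $T\ge C$,
\begin{equation}\label{eq:recursion}
F(w/T)\le Cw^\beta F(C/T)+O_w(T^{-\kappa}).
\end{equation}
Up to a null set, $A_w$ is a difference of two cubes. So \eqref{eq:cubes} applies to it.

For $\Delta^{\rm Leb}$, fix $\psi\ge0$ with $\br(\psi)=1$. Then
\[
\mu_x(A_w)=\int_{A_w}\psi(u_tx)\,dt+O(T^{\delta-\kappa}).
\]
By \eqref{eq:count}, only $O(\mu_x(A_C))$ unit grid cubes contribute to the integral, if $C$ is large. Each contributes $O(w)$. This gives \eqref{eq:recursion}.

For $\Delta^{\rm PS}$, fix a compact $M$-invariant set $\Omega_1$ whose interior has BMS measure greater than $1/2$. Put
\[
G_w(z)=\mu_z\{t\in B(1):\min_i|t_i|\le2w\}.
\]
This function is upper semicontinuous. For $z\in\Omega_1\cap\supp\bms$ and bounded $\rho$, \eqref{eq:shadow} gives $\mu_z(B(\rho))\ll\rho^\theta$. Therefore
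\[
\int_MG_w(mz)\,dm\ll\int_{|t|\le\sqrt d}\min\{1,w/|t|\}\,d\mu_z(t)\le w^\beta\int_{|t|\le\sqrt d}|t|^{-\beta}d\mu_z(t)\ll w^\beta.
\]
By the $M$-invariance of $\bms$ and Markov's inequality, there is $C_1$, independent of $w$, such that the open set
\[
O_w=\{z\in\operatorname{int}\Omega_1:G_w(z)<C_1w^\beta\}
\]
has BMS measure greater than $1/4$. Choose $\psi\in C_c^\infty(O_w)$ with $0\le\psi\le1$ and $\bms(\psi)\ge1/4$. Then
\[
\tfrac14\mu_x(A_w)\le\mu_x\{t\in A_w:u_tx\in O_w\}+O_w(T^{\delta-\kappa}).
\]
The set $A_w$ lies in the union of the $2d$ slabs $|t_i\pm T|\le w$. If the intersection of a slab with a unit grid cube contains a point $t$ with $u_tx\in O_w$, then this intersection has measure at most $G_w(u_tx)<C_1w^\beta$. By \eqref{eq:count} for $\Omega_1$, only $O(\mu_x(A_C))$ grid cubes contribute. This gives \eqref{eq:recursion} again.

\smallskip\noindent\textbf{Step 5: $\kappa\le\alpha$.}
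Let $0<\beta'<\beta$. Fix $w$ so small that $\lambda=w/C$ satisfies $Cw^\beta\le\lambda^{\beta'}/2$. With $\eps=C/T$, \eqref{eq:recursion} becomes
\[
F(\lambda\eps)\le\tfrac12\lambda^{\beta'}F(\eps)+O(\eps^\kappa)\qquad(0<\eps\le1).
\]
By induction $F(\lambda^j)\ll\lambda^{j\beta'}$. As $F$ is monotone, $F(\eps)\ll\eps^{\beta'}$, uniformly for $y$ in a compact set.

The part of a hyperplane that is near $B(1)$ lies in a face of a rotated cube of fixed side and bounded center. By \eqref{eq:equiv}, the bound on $F$ therefore gives $\alpha\ge\beta'$. Finally, let $\beta'\to\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}(2)]
Suppose that, for some $\ell$, \eqref{eq:main} holds at every point of a non-meagre subset of $\supp\bms$. We shall deduce \eqref{eq:cubes}, which contradicts $\kappa>\kappa_\Gamma$.

Fix $\Omega$ and put $C=C_\Omega+1$. Choose $h_1$ such that $h(a_{-\log2C}u_ty)<h_1$ for all $y\in\Omega$ and $t\in B(C)$. For $j\ge1$, let $X_j$ be the set of $x\in\supp\bms$ such that
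\[
|\Delta_{x,\psi}(R)|\le j\|\psi\|_\ell T^{\delta-\kappa}
\]
for all $\psi\in C_c^\infty(\Omega)$, all $T\ge1$ with $h(a_{-\log T}x)<h_1$, and all boxes $R\subseteq B(T)$. Since $\partial R$ is null, $\Delta_{x,\psi}(R)$ is continuous in $x$, so $X_j$ is closed. The union of the $X_j$ is non-meagre. Hence some $X_j$ contains a nonempty relatively open set $O\subset\supp\bms$.

Since $\eta>0$, Theorem \ref{thm:translates}(d) shows that for all large $T$ and all $y\in\Omega$ with $y^-\in\Lambda$, there is $t\in L_y\cap B(C)$ with $x'=a_{\log T}u_ty\in O$. For $x=a_{\log T}y$,
\[
\Delta_{x,\psi}(B(T))=\Delta_{x',\psi}(B(T)-Tt),\qquad B(T)-Tt\subseteq B(2CT).
\]
Also $h(a_{-\log2CT}x')<h_1$. Thus \eqref{eq:cubes} holds for large $T$. For bounded $T$ it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}(3)]
Suppose that the points $y_s=a_{-s}x$, $s\ge0$, stay in a compact set and that \eqref{eq:main} holds at $x$. By \eqref{eq:superpose}, and by Step 1 of \S\ref{sec:translates} in the Lebesgue case, estimate (d) holds at time $s$ for the single point $y=y_s$, with $f$ supported in any fixed cube. We shall deduce (d) in general, with exponent $\min\{\kappa,1\}$. This contradicts $\eta<\min\{\kappa,1\}$.

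Let $y=g\Gamma$, with $g$ in a compact set and $g^-\in\Lambda$, and let $f\in C_c^\infty(B(b))$. The closed set $\{(u_tg)^+:t\in B(b+1)\}$ misses $g^-$, and $\Gamma$ acts minimally on $\Lambda$. So $y_s$ has a lift $g'$ such that $(g')^-$ is outside this set. By compactness, we can take $g'$ in a fixed compact set, with $(g')^-$ at a distance bounded below from this set. For $t\in B(b)$ we can then write
\[
u_tg=p(t)\,v_{w(t)}\,u_{\tau}g',\qquad p(t)\in MA,\quad \tau=\tau(t).
\]
Here $\tau$ is a M\"obius map, and $d\mu_y(t)=\omega(\tau)\,d\mu_{y_s}(\tau)$ for a smooth function $\omega$. The derivatives of $\tau,\tau^{-1},p,w$ and $\omega$ are uniformly bounded.

We have $a_su_tg=p(t)v_{e^{-s}w(t)}a_su_\tau g'$. Put $\Psi(\tau,z)=\omega(\tau)f(t)\psi(p(t)z)$. Then
\[
\int f(t)\psi(a_su_ty)\,d\mu_y(t)=\int\Psi(\tau,a_su_\tau y_s)\,d\mu_{y_s}(\tau)+O(e^{-s}\|f\|_0\|\psi\|_1).
\]
By Fourier inversion,
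\[
\Psi(\tau,z)=\int\chi(\tau)e^{2\pi i\xi\cdot\tau}\hat\Psi(\xi,z)\,d\xi
\]
for a fixed cutoff $\chi$, and $\|\hat\Psi(\xi,\cdot)\|_\ell\ll(1+|\xi|)^{-\ell-d-1}\|\Psi\|_{2\ell+d+1}$. Apply (d) at $y_s$ for each $\xi$ and integrate. The total error is $O(e^{-\kappa s}\|\Psi\|_{2\ell+d+1})$. Since $\bms$ is $MA$-invariant, the main term is
\[
\int\bms(\Psi(\tau,\cdot))\,d\mu_{y_s}(\tau)=\mu_y(f)\bms(\psi).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:explicit}}\label{sec:explicit}

We need two bounds for $\alpha$ and an upper bound for $\eta$.

\begin{lemma}\label{lem:alphalower}
If $\delta>d-1$, then $\alpha\ge\min\{\theta,\delta-d+1\}$.
\end{lemma}

\begin{proof}
Let $y$ lie in a compact set, with $y^-\in\Lambda$. Consider the points $t\in L_y\cap B(1)$ within $\eps$ of a hyperplane. For $\eps\le\rho\le1$, a $\rho$-separated set of such points has $O(\rho^{1-d})$ elements.

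The points with $\sigma_\eps(t)=\eps$ therefore have measure $O(\eps^{\delta-d+1})$. Those with $\sigma_\eps(t)>1$ have measure $O(\eps^\theta)$, by Lemma \ref{lem:cusp}. Those with $\rho<\sigma_\eps(t)\le2\rho$ have measure $O((\eps/\rho)^\theta\rho^{\delta-d+1})$, by Corollary \ref{cor:exit}. Summing over $\rho=2^j\eps\le1$ gives $O(\eps^{\min\{\theta,\delta-d+1\}}\log(2/\eps))$.
\end{proof}

\begin{lemma}\label{lem:sphere}
Let $d\ge2$ and $y^-\in\Lambda$. Suppose that $L_y$ contains a hyperplane $S$, and let $W$ be a ball in $S$. Then $\mu_y(W^\eps)\gg\eps^{\delta-d+1}$ for small $\eps$. In particular, if $\Lambda$ contains a round $(d-1)$-sphere, then $0<\alpha\le\delta-d+1$.
\end{lemma}

\begin{proof}
Let $\eps$ be small. A horoball that contains a point $(t,\eps)$ with $t\in W$ is based at some $p\in\R^d$, and has diameter $D$ with $|t-p|^2<D\eps$. By \eqref{eq:depth},
\[
\depth(t,1)\ge\log\frac D{1+D\eps}.
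\]
The left side is bounded on $W$, so $D=O(1)$.

The slices of these horoballs at height $\eps$ are disjoint balls of radius $\sqrt{\eps(D-\eps)}=O(\sqrt\eps)$. In each slice, the points of depth greater than $h_2$ form a concentric ball whose radius is smaller by a factor of at most $e^{-h_2/2}$. This remains true after intersecting with $S$. Since $d-1\ge1$, we can fix $h_2$ so that $\depth(t,\eps)\le h_2$ on at least half of $W$, in the sense of $(d-1)$-dimensional volume.

So there are $\gg\eps^{1-d}$ such points $t$ that are $3\eps$-separated. By \eqref{eq:shadow}, each has $\mu_y(B(t,\eps))\gg\eps^\delta$. For the last assertion, take $y^-$ on the sphere.
\end{proof}

The next lemma is the usual positivity argument for spherical functions; compare \cite[\S1.2]{KKS}.

\begin{lemma}\label{lem:etaupper}
If $\delta>s_1>d/2$, then $\eta\le\delta-s_1$.
\end{lemma}

\begin{proof}
By \cite{LP}, $s_1(d-s_1)$ is an eigenvalue, with a real $L^2$ eigenfunction $\phi_1$. On $K$-invariant functions, $\br$ is integration against the base eigenfunction. So there is a real $K$-invariant $\psi\in C_c^\infty(X)$ with $\br(\psi)=0$ and $\langle\psi,\phi_1\rangle\ne0$.

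The correlation $\langle\psi\circ a_s,\psi\rangle$ is an integral of spherical functions against the spectral measure of $\psi$. The non-tempered spherical functions are positive, and the one with parameter $s_1$ is $\asymp e^{-(d-s_1)s}$. The tempered ones are $O((1+s)e^{-ds/2})$. Hence $\langle\psi\circ a_s,\psi\rangle\gg e^{-(d-s_1)s}$ for large $s$. Now compare with Theorem \ref{thm:translates}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Put $s_*=\max\{s_1,d-1\}$, so that $s_*\ge d/2$ and $\delta-s_*<1$. By \eqref{eq:sharp} and \eqref{eq:etalower}, $\eta\ge\delta-s_*$. Also $\theta\ge\delta-d/2\ge\delta-s_*$, and then $\alpha\ge\delta-s_*$ by Lemma \ref{lem:alphalower}. Hence $\kappa_\Gamma\ge\delta-s_*$.

In case (i), equality follows from Lemma \ref{lem:etaupper}. Suppose that (i) does not hold. In case (ii) we then have $s_*=d/2$ and $\theta=\delta-s_*$. In case (iii) we have $s_*=d-1$, and $\alpha\le\delta-s_*$ by Lemma \ref{lem:sphere}.

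It remains to prove \eqref{eq:omega}. Since $\Lambda$ is not contained in the sphere, there is $y\in\supp\bms$ with $L_y\supset\{t_1=1\}$. For $c\in L_y\cap B(1/4)$ and large $s$, put $x=a_su_cy$ and $T=e^s(1-c_1)$. In the coordinates of $y$, the cube $B(T)$ at $x$ has a face containing the set $\{t_1=1,\ |t_i|\le1/2\text{ for }i\ge2\}$. Let $A_w$ be as in \S\ref{sec:optimal}. By Lemma \ref{lem:sphere} and \eqref{eq:equiv},
\[
\mu_x(A_w)\gg w^{\delta-d+1}T^{d-1},
\]
while $A_w$ has Lebesgue measure $O(wT^{d-1})$. Since $\delta-d+1<1$, we can fix $w$ so small that $|\Delta^{\rm Leb}_{x,\psi}(A_w)|\gg T^{d-1}$. So there are constants $c_0,h_3>0$ such that one of the radii $T'=T\pm w$ satisfies
\begin{equation}\label{eq:open}
|\Delta^{\rm Leb}_{x,\psi}(B(T'))|>c_0(T')^{d-1},\qquad h(a_{-\log T'}x)<h_3.
\end{equation}

Let $O_j$ be the set of $x\in\supp\bms$ for which \eqref{eq:open} holds with some $T'>j$. It is open. It is also dense, because by Theorem \ref{thm:translates}(d) the points $a_su_cy$ above meet any nonempty open subset of $\supp\bms$ once $s$ is large. Finally, the second condition in \eqref{eq:open} gives $\mu_x(B(T'))\ll(T')^\delta$ and $r(x,T')\asymp T'$. So \eqref{eq:omega} holds on $\bigcap_jO_j$.
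\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:apollonian}]
Here $d=2$, $\delta=1.3056\ldots$, and $\Lambda$ contains circles. So $\kappa_\Gamma=\delta-s_1$ by Theorem \ref{thm:explicit}(iii), and we must show that $s_1=1$.

The full symmetry group is generated by the reflections in the walls of a polyhedron, and $\Gamma$ has index two in it. An $L^2$ eigenfunction for $\Gamma$ with eigenvalue less than $1$ is a sum of an even and an odd eigenfunction. Kelmer, Kontorovich and Lutsko \cite[Theorem 1]{KKL} proved that the only eigenvalue for the full group is the base eigenvalue. This takes care of the even part. The odd part vanishes on the walls. If it were nonzero, its restriction to the polyhedron, extended by zero, would have Rayleigh quotient less than $1$ on $\H^3$. This is impossible, so $s_1=1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bo} B. H. Bowditch, \emph{Geometrical finiteness for hyperbolic groups}, J. Funct. Anal. 113 (1993), 245--317.
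\bibitem{Bu} M. Burger, \emph{Horocycle flow on geometrically finite surfaces}, Duke Math. J. 61 (1990), 779--803.
\bibitem{DS} S. G. Dani, J. Smillie, \emph{Uniform distribution of horocycle orbits for Fuchsian groups}, Duke Math. J. 51 (1984), 185--194.
\bibitem{DFSU} T. Das, L. Fishman, D. Simmons, M. Urba\'nski, \emph{Extremality and dynamically defined measures, part II: Measures from conformal dynamical systems}, Ergodic Theory Dynam. Systems 41 (2021), 2311--2348.
\bibitem{Ed1} S. C. Edwards, \emph{Effective equidistribution of the horocycle flow on geometrically finite hyperbolic surfaces}, Int. Math. Res. Not. (2022); arXiv:1903.04290.
\bibitem{Ed2} S. C. Edwards, \emph{Expanding translates of horospheres and the decay of matrix coefficients}, arXiv:2612.50748.
\bibitem{EO} S. Edwards, H. Oh, \emph{Spectral gap and exponential mixing on geometrically finite hyperbolic manifolds}, Duke Math. J. 170 (2021), 3417--3458.
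\bibitem{FF} L. Flaminio, G. Forni, \emph{Invariant distributions and time averages for horocycle flows}, Duke Math. J. 119 (2003), 465--526.
\bibitem{HP} R. Harvey, J. Polking, \emph{Removable singularities of solutions of linear partial differential equations}, Acta Math. 125 (1970), 39--56.
\bibitem{KKS} D. Kelmer, O. Khalil, P. Sarkar, \emph{Strong spectral gap for geometrically finite hyperbolic manifolds}, arXiv:2603.20552.
\bibitem{KKL} D. Kelmer, A. Kontorovich, C. Lutsko, \emph{Sarnak's spectral gap question}, J. Anal. Math. 151 (2023); arXiv:2210.13969.
\bibitem{LP} P. Lax, R. Phillips, \emph{The asymptotic distribution of lattice points in Euclidean and non-Euclidean spaces}, J. Funct. Anal. 46 (1982), 280--350.
\bibitem{LPS} J. Li, W. Pan, P. Sarkar, \emph{Exponential mixing of frame flows for geometrically finite hyperbolic manifolds}, arXiv:2302.03798.
\bibitem{MS} F. Maucourant, B. Schapira, \emph{Distribution of orbits in the plane of a finitely generated subgroup of $\operatorname{SL}(2,\R)$}, Amer. J. Math. 136 (2014), 1497--1542.
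\bibitem{MO15} A. Mohammadi, H. Oh, \emph{Matrix coefficients, counting and primes for orbits of geometrically finite groups}, J. Eur. Math. Soc. 17 (2015), 837--897.
\bibitem{MO16} A. Mohammadi, H. Oh, \emph{Classification of joinings for Kleinian groups}, Duke Math. J. 165 (2016), 2155--2223.
\bibitem{Ro} T. Roblin, \emph{Ergodicit\'e et \'equidistribution en courbure n\'egative}, M\'em. Soc. Math. Fr. 95 (2003).
\bibitem{SW} P. Sarkar, D. Winter, \emph{Exponential mixing of frame flows for convex cocompact hyperbolic manifolds}, Compos. Math. 157 (2021), 2585--2634.
\bibitem{Sc} B. Schapira, \emph{Lemme de l'ombre et non divergence des horosph\`eres d'une vari\'et\'e g\'eom\'etriquement finie}, Ann. Inst. Fourier 54 (2004), 939--987.
\bibitem{SV} B. Stratmann, S. Velani, \emph{The Patterson measure for geometrically finite groups with parabolic elements, new and old}, Proc. London Math. Soc. 71 (1995), 197--220.
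\bibitem{St} A. Str\"ombergsson, \emph{On the deviation of ergodic averages for horocycle flows}, J. Mod. Dyn. 7 (2013), 291--328.
\bibitem{Su} D. Sullivan, \emph{Entropy, Hausdorff measures old and new, and limit sets of geometrically finite Kleinian groups}, Acta Math. 153 (1984), 259--277.
\bibitem{TW} N. Tamam, J. M. Warren, \emph{Effective equidistribution of horospherical flows in infinite volume rank-one homogeneous spaces}, Ergodic Theory Dynam. Systems 43 (2023); arXiv:2007.03135.
\bibitem{Wi} D. Winter, \emph{Mixing of frame flow for rank one locally symmetric spaces and measure classification}, Israel J. Math. 210 (2015), 467--507.
\end{thebibliography}
\end{document}
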